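\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\D}{\lozenge}
\newcommand{\B}{\square}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CM}{\mathbf{CM}}
\newcommand{\GM}{\mathbf{GM}}
\newcommand{\val}[1]{\llbracket #1\rrbracket}
\newcommand{\R}{\mathrel{R}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dist}{dist}

\title{Distance Logics of Connected and Geodesic Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The logic of metric and topology of Wolter and Zakharyaschev (2005) combines closure and the universal modality with the operators ``somewhere at distance less than $a$'' and ``somewhere at distance at most $a$.'' Axiomatizing the connected metric spaces in this language has been an open problem since then; Harding and Shapirovsky (2026) settled the case of a single distance operator. We solve the problem for every set of distance operators with real parameters. For rational parameters we also axiomatize the logic of geodesic spaces, and show that it is the logic of real trees, of all Banach spaces, and of the single space $\ell_1(\mathfrak c)$. With rational parameters written in binary, both logics are \textsc{ExpTime}-complete. The proofs realize finite frames as trees of labelled paths.
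\end{abstract}

\section{Introduction}

When $\D$ is read as topological closure, all dense-in-itself metric spaces have the same modal logic, $\mathbf{S4}$; this goes back to McKinsey and Tarski~\cite{MT}. The universal modality makes connectedness expressible, and Shehtman~\cite{Sh} axiomatized the resulting logic of connected spaces. To describe the metric itself, one adds distance operators~\cite{KSSWZ}. Wolter and Zakharyaschev~\cite{WZ} combined closure and the universal modality with the operators $\D_{<a}$ and $\D_{\le a}$. They axiomatized the logic of all metric spaces, proved it \textsc{ExpTime}-complete, and showed that the logic of the Euclidean plane is undecidable.

The axiomatization of \emph{connected} metric spaces was left open in~\cite{WZ,KWZ}. The closest earlier result is due to Harding and Shapirovsky~\cite{HS}, who solved the problem for the language with one operator $\D_{<a}$. For several operators $\D_{<a}$, they axiomatized a graph-theoretic form of connectedness in the language without closure. They also proved, for finitely many such operators, that the usual metric axioms together with Shehtman's axiom have the Kripke finite model property.

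In this paper, we axiomatize the logic of connected metric spaces for an arbitrary set of operators $\D_{<a}$ and $\D_{\le a}$, and show that it is complete for path-connected spaces (Theorem~\ref{T:conn}). If the parameters are all positive integers, rationals, or reals, the usual metric axioms and Shehtman's axiom suffice. For other sets of parameters they may not. We then turn to geodesic spaces, where distances have to be realized by paths. For rational parameters we axiomatize their logic and prove that it is also the logic of real trees, of Banach spaces, and of $\ell_1(\mathfrak c)$ (Theorem~\ref{T:geo}). For rational parameters both logics are \textsc{ExpTime}-complete (Theorem~\ref{T:exp}). In particular, the class of all Banach spaces has a decidable logic, although the plane does not.

Our method comes from the work of Gagarin and Fern\'andez-Duque~\cite{GF} on path-reachability. They describe a path by finite data, namely its two ends and the set of types in between, match such data by ``good'' labelled copies of $[0,1]$, and glue these copies into a metric tree. Their language does not see the metric, whereas we must control it exactly. The difficulty is that the distance to a region takes all intermediate values along a path, and witnesses must be available at each value. We therefore attach to each type intervals of admissible distances, and label paths with points of these intervals. Sections~\ref{S:prelim}--\ref{S:tree} present the axioms and treat connected spaces, Section~\ref{S:geo} treats geodesic spaces, and Section~\ref{S:exp} determines the complexity.

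\section{Preliminaries}\label{S:prelim}

We begin by fixing terminology. For normal modal logics, canonical models, and Sahlqvist's theorem, see~\cite{BRV}. A subset of a preordered set is \emph{connected} if it is nonempty and any two of its elements are joined within it by a sequence whose consecutive terms are comparable. \emph{Components} are maximal connected subsets.

\textbf{Metric spaces.} A metric space is \emph{geodesic} if any two points $x,y$ are the ends of an isometric copy of $[0,d(x,y)]$. A \emph{real tree} is a geodesic space in which distinct points are joined by a unique arc. To \emph{glue} a space $Z$ with base point $b$ to a space $T$ at $x$, identify $b$ with $x$ and put $d(p,q):=d(p,x)+d(b,q)$ for $p\in T$ and $q\in Z$. Any family of spaces can be glued simultaneously in this way.

We use the following standard facts (see e.g.~\cite{Ch}). Real trees are closed under gluing, unions of chains, and completion. If $T'$ is a nonempty complete subtree of a real tree $T$, then each $x\in T$ has a unique nearest point $\rho x\in T'$, and
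\begin{equation}\label{E:gate}
d(p,x)=d(p,\rho x)+d(\rho x,x)\qquad\text{for all }p\in T'.
\end{equation}
If $\rho x\ne\rho y$, the arc from $x$ to $y$ passes through $\rho x$ and $\rho y$. In particular, $\rho$ is locally constant outside $T'$.

By $\ell_1(\mathfrak c)$ we denote the Banach space of absolutely summable real families indexed by a set of cardinality continuum.

\textbf{Language.} A \emph{distance letter} is a symbol ${<}a$ or ${\le}a$, whose \emph{parameter} $a$ is a positive real. There is one more letter, $\cc$. A \emph{signature} is a set $\Lambda$ of letters containing $\cc$. Formulas over $\Lambda$ are built from variables and $\bot$ using $\to$, $\exists$, and $\D_o$ for $o\in\Lambda$.

\textbf{Semantics.} A \emph{metric model} is a nonempty metric space with a valuation $\val\cdot$ of the variables. The Boolean connectives have their usual meaning, and:
\begin{itemize}
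\item $x\in\val{\exists\phi}$ iff $\val\phi\neq\varnothing$;
\item $x\in\val{\D_\cc\phi}$ iff $x\in\cl\val\phi$;
\item $x\in\val{\D_{<a}\phi}$ iff $d(x,y)<a$ for some $y\in\val\phi$, and likewise for ${\le}a$.
\end{itemize}

\textbf{Abbreviations.} We write $\D$ for $\D_\cc$, and $\B$, $\B_o$, $\forall$ for the duals of $\D$, $\D_o$, $\exists$. For a word $u=o_1\dots o_k$, put $\D_u:=\D_{o_1}\dots\D_{o_k}$ and $\B_u:=\B_{o_1}\dots\B_{o_k}$. The \emph{weight} $|u|$ is the sum of the parameters in $u$. Call $u$ \emph{exact} if all its letters have the form ${\le}a$; this includes the empty word. Otherwise, consider its leftmost letter not of that form. If this letter is some ${<}a$, then $u$ is \emph{strict}; if it is $\cc$, then $u$ is a \emph{limit} word.

\section{Axiomatization}

This section introduces two logics, proves their soundness, and compares them with the usual axioms.

\begin{definition}
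The logic $\CM_\Lambda$ is the least normal logic over $\Lambda$ that contains $\mathbf{S4}$ for $\D$, $\mathbf{S5}$ for $\exists$, the formulas $\D_op\to\exists p$, and:
\begin{itemize}
\item[(Con)] $\exists p\wedge\exists\neg p\to\exists(\D p\wedge\D\neg p)$;
\item[(Tri)] $\D_up\to\B_w\D_op$, whenever $o$ is ${<}a$ or ${\le}a$ and one of the following holds:
\begin{itemize}
\item[(T1)] $|u|+|w|<a$;
\item[(T2)] $|u|+|w|=a$, and $u$ or $w$ is strict;
\item[(T3)] $|u|+|w|=a$, both $u$ and $w$ are exact, and $o$ is ${\le}a$.
\end{itemize}
\end{itemize}
\end{definition}

Geodesic spaces have a further property. Given a region and a geodesic of length at most $a$, either the interior of the geodesic avoids the closure of the region, or every point of the geodesic is at distance less than $a$ from the region. The axiom (Geo) below uses this for several regions at once.

\begin{definition}
Let $\Lambda$ consist of $\cc$ and all distance letters with rational parameters. The logic $\GM$ is the least normal extension of $\CM_\Lambda$ containing, for all rational $a,b>0$ and all $n\ge0$:
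\begin{itemize}
\item[(Spl)] $\D_{<a+b}\,p\to\D_{<a}\D_{<b}\,p$ \ and \ $\D_{\le a+b}\,p\to\D_{\le a}\D_{\le b}\,p$;
\item[(Geo)] $\big(\forall\bigwedge_IK_I\big)\wedge\D_{\le a}q\to\bigvee_I\big(N_I\wedge\D(O_I\wedge q_I)\big)$.
\end{itemize}
Here $I$ ranges over the subsets of $\{1,\dots,n\}$, the symbols $p_j,q,q_I$ are distinct variables, and
\begin{gather*}
N_I:=\bigwedge_{j\in I}\D_{<a}p_j,\qquad O_I:=N_I\wedge\bigwedge_{j\notin I}\neg\D p_j,\\
K_I:=(O_I\to\B q_I\vee\B\neg q_I)\wedge\big(q\wedge N_I\to\B(O_I\to q_I)\big).
\end{gather*}
\end{definition}

\begin{proposition}\label{P:sound}
$\CM_\Lambda$ is sound for connected metric spaces, and $\GM$ is sound for geodesic spaces.
\end{proposition}
\begin{proof}
Only (Tri) and (Geo) need an argument.

(Tri): By induction on $u$, if $x\in\val{\D_up}$, then $\dist(x,\val p)\le|u|$. Moreover, this inequality is strict if $u$ is strict, and some $y\in\val p$ has $d(x,y)\le|u|$ if $u$ is exact. Suppose $x$ satisfies both $\D_up$ and $\D_w\neg\D_op$. Then there are $y\in\val p$ and $y'\in\val{\neg\D_op}$ with $d(y,y')<a$ in cases (T1) and (T2), and with $d(y,y')\le a$ in case (T3). This is impossible.

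(Geo): Suppose all $K_I$ hold everywhere, $y\in\val q$, and $d(x,y)\le a$. Let $G$ be a geodesic from $x$ to $y$ with its ends removed, or $G:=\{x\}$ if $x=y$. Let $I$ be the set of $j$ such that $G$ meets $\cl\val{p_j}$. Each point of $G$ is at distance less than $a$ from each point of $G\cup\{x,y\}$. Hence $x,y\in\val{N_I}$ and $G\subseteq\val{O_I}$. Since $y\in\cl G$, the second conjunct of $K_I$ shows that $G$ meets $\val{q_I}$. Since $G$ is connected, the first conjunct gives $G\subseteq\val{q_I}$. As $x\in\cl G$, the point $x$ satisfies $\D(O_I\wedge q_I)$.
\end{proof}

\begin{proposition}\label{P:usual}
Let $A$ be the set of positive elements of a subgroup of $(\mathbb R,+)$. Let $\Lambda$ consist of $\cc$, all ${<}a$ with $a\in A$, and either all or none of the ${\le}a$ with $a\in A$. Then (Tri) can be replaced by those of the following formulas that are in the language:
\begin{itemize}
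\item[(M1)] $p\to\D_{<a}p$ \ and \ $\D_{<a}p\to\D_{\le a}p$;
\item[(M2)] $p\to\B_o\D_op$, for distance letters $o$;
\item[(M3)] $\D_o\D_{o'}p\to\D_{o''}p$, for distance letters such that $|o''|=|o|+|o'|$ and $o''$ is strict iff $o$ or $o'$ is;
\item[(M4)] $\D_{<a}\D p\to\D_{<a}p$.
\end{itemize}
\end{proposition}
\begin{proof}
These formulas are instances of (Tri). They are Sahlqvist formulas, so for the converse it suffices to check (Tri) in a Kripke frame, with relations $R_o$, that validates them. The distance relations are symmetric by (M2). Write $R_u$ for the composite relation of a word $u$. By (M3) and (M4),
\begin{equation}\label{E:walk}
x'\mathrel{R_{<b}}x\mathrel{R_u}y\quad\text{implies}\quad x'\mathrel{R_{<b+|u|}}y.
\end{equation}
Let $x\mathrel{R_u}y$ and $x\mathrel{R_w}y'$. We need $y\mathrel{R_o}y'$. In case (T3), use (M3) and symmetry. In the other cases it suffices, by (M1), to show $y\mathrel{R_{<a}}y'$. In case (T1), put $b:=a-|u|-|w|\in A$. From $x\mathrel{R_{<b}}x$ and~\eqref{E:walk} we get $y\mathrel{R_{<b+|u|}}x$, and then $y\mathrel{R_{<a}}y'$. In case (T2), we may assume by symmetry that $u$ is strict. Applying (M3) up to the first strict letter of $u$ and~\eqref{E:walk} after it, we get $y\mathrel{R_{<|u|}}x$. Now apply~\eqref{E:walk} to $w$.
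\end{proof}

Without the letters ${\le}a$, the system of Proposition~\ref{P:usual} is the logic $\mathrm{Metr}(A,\D)+\mathrm{Con}_\D$ of~\cite{HS}. For arbitrary $A$, that logic has, in place of (Tri), the axioms (M2), (M4), and $\D_up\to\D_{<a}p$ for words $u$ of distance letters with $|u|\le a$. These can be too weak.

\begin{example}
Let $A=\{2,3\}$. On $\{x,y,z\}$, let $R_\cc$ be the reflexive closure of $\{\langle x,y\rangle,\langle z,y\rangle\}$, and let $R_{<2}=R_{<3}$ contain all pairs except $\langle x,z\rangle$ and $\langle z,x\rangle$. This frame validates $\mathrm{Metr}(A,\D)+\mathrm{Con}_\D$. With $\val p=\{z\}$, it refutes at $x$ the formula $\D\D_{<2}p\to\D_{<3}p$, which holds in all metric spaces.
\end{example}

\begin{example}
The axiom (Geo) cannot be dropped. Equip $X:=(\mathbb Q\times\mathbb R)\cup(\mathbb R\times(-\infty,0])$ with the $\ell_1$-metric. This space is path-connected. For $x,y\in X$ and rational $a\in(0,d(x,y)]$, some point of $X$ is at distance $a$ from $x$ and $d(x,y)-a$ from $y$: take it on a route made of one horizontal and one vertical segment, with the horizontal one at the lower of the two heights. Hence $X$ validates (Spl). The formula $p\wedge\D_{<1}\neg p\to\D_{<1}(\D p\wedge\D\neg p)$ holds in geodesic spaces. It fails in $X$ at $\langle1,5\rangle$ when $p$ says that the first coordinate is below $\sqrt2$.
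\end{example}

\section{Interval Semantics}\label{S:frames}

We next define the finite structures that will link consistency to satisfiability. To distinguish a distance that is attained from one that is only approached, we double every real number.

Let $\E:=\mathbb R\times\{0,1\}$, ordered lexicographically. Write $a$ for $\langle a,0\rangle$ and $a^+$ for $\langle a,1\rangle$. For $z\in\E$, let $z^\circ$ be its real part, and let $z+\ell$ be the result of adding $\ell\in\mathbb R$ to the real part. Call $z$ and $z'$ \emph{$\ell$-close} if $z\le z'+\ell$ and $z'\le z+\ell$. Closeness is additive: if $z,z'$ are $\ell$-close and $z',z''$ are $\ell'$-close, then $z,z''$ are $(\ell+\ell')$-close. Also,
\begin{equation}\label{E:close}
|z^\circ-z'^\circ|<\ell\ \Longrightarrow\ z,z'\text{ are $\ell$-close}\ \Longrightarrow\ |z^\circ-z'^\circ|\le\ell.
\end{equation}
Letters act on sets $J\subseteq\E$ as follows:
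\begin{itemize}
\item $z\in({\le}a)J$ iff $z$ is $a$-close to some $z'\in J$;
\item $z\in({<}a)J$ iff $|z^\circ-z'^\circ|<a$ for some $z'\in J$;
\item $z\in\cc J$ iff $z\in({<}a)J$ for all $a>0$.
\end{itemize}
Words act by $(ou)J:=o(uJ)$. Put $D:=\{z:z\le0\}$, $U_{<a}:=\{z:z\ge a\}$, and $U_{\le a}:=\{z:z\ge a^+\}$.

\begin{lemma}\label{L:intervals}
1) If $uD\cap wU_o=\varnothing$, then $u,w,o$ satisfy (T1), (T2), or (T3).

2) If $J$ is a down-set, $J'$ is an up-set, and $J\cap J'\neq\varnothing$, then $oJ\cap oJ'\subseteq o(J\cap J')$ for every letter $o$.
\end{lemma}
\begin{proof}
1) Induction on $u$ gives the following conditions for membership of $z$:
\[
\begin{array}{l|ccc}
u & uD & uU_{<a} & uU_{\le a}\\\hline
\text{exact} & z\le|u| & z\ge a-|u| & z\ge(a-|u|)^+\\
\text{strict} & z^\circ<|u| & z^\circ>a-|u| & z^\circ>a-|u|\\
\text{limit} & z^\circ\le|u| & z^\circ\ge a-|u| & z^\circ\ge a-|u|
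\end{array}
\]
Let $a$ be the parameter of $o$. If $|u|+|w|>a$, the two sets meet. If $|u|+|w|=a$ and neither word is strict, they share $|u|$ or $|u|^+$, except in case (T3).

2) For a distance letter $o$ and $z\in\E$, there is an order-convex set $N$ such that $z\in oY$ iff $Y$ meets $N$. If $N$ meets both $J$ and $J'$, choose a point in each of $N\cap J$, $N\cap J'$, and $J\cap J'$. Their median lies in $N\cap J\cap J'$. The case $o=\cc$ follows by intersecting over all ${<}a$.
\end{proof}

Fix a formula $\phi_0$, and let $\Sigma$ be its set of subformulas. Let $\Psi$ be the set of $\psi$ such that $\D_o\psi\in\Sigma$ for some distance letter $o$. Let $M$ be the least positive integer exceeding all parameters in $\phi_0$, and put $\E_M:=\{z\in\E:0\le z\le M\}$.

\begin{definition}
A \emph{node} $t$ consists of a set $H(t)\subseteq\Sigma$ and nonempty order-convex sets $B_\psi(t)\subseteq\E_M$, for $\psi\in\Psi$, such that:
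\begin{itemize}
\item[(N1)] $\bot\notin H(t)$, and a formula $\chi\to\chi'$ of $\Sigma$ is in $H(t)$ iff $\chi\notin H(t)$ or $\chi'\in H(t)$;
\item[(N2)] if $\chi\in H(t)$, then each of $\D\chi$ and $\exists\chi$ that is in $\Sigma$ is in $H(t)$;
\item[(N3)] if $\psi\in\Psi\cap H(t)$, then $B_\psi(t)\subseteq D$;
\item[(N4)] if $o$ is a distance letter and $\D_o\psi\in\Sigma\setminus H(t)$, then $B_\psi(t)\subseteq U_o$.
\end{itemize}
Write $t\to_os$ if $B_\psi(t)\subseteq oB_\psi(s)$ for all $\psi\in\Psi$. Write $t\R s$ if $t\to_\cc s$, every formula $\D\chi\in H(s)$ is in $H(t)$, and $H(t)$ and $H(s)$ contain the same formulas $\exists\chi$.
\end{definition}

Informally, $B_\psi(t)$ lists the values that may serve as a lower bound for the distance from a point of type $t$ to $\val\psi$. Denote by $C_\psi(t)\subseteq[0,M]$ the interval of real parts of $B_\psi(t)$. Then $t\to_\cc s$ says that $C_\psi(t)\subseteq\cl C_\psi(s)$ for all $\psi$, so $R$ is a preorder. Connectedness of sets of nodes will refer to $R$.

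\begin{definition}
A \emph{suitable frame} is a finite connected set $W$ of nodes such that for every $t\in W$:
\begin{itemize}
\item[(F1)] if $\exists\chi\in H(t)$, then $\chi\in H(s)$ for some $s\in W$;
\item[(F2)] if $\D\chi\in H(t)$, then $\chi\in H(s)$ for some $s\in W$ with $t\R s$;
\item[(F3)] if $o$ is a distance letter and $\D_o\chi\in H(t)$, then $\chi\in H(s)$ for some $s\in W$ with $t\to_os$.
\end{itemize}
It is a frame \emph{for $\phi_0$} if $\phi_0\in H(t)$ for some $t\in W$.
\end{definition}

The following sets, for integers $0\le k<M$, will be called \emph{cells}:
\[
\{k\},\qquad\{k^+\},\qquad\{z:k<z^\circ<k+1\},\qquad\{M\}.
\]
They partition $\E_M$ into $3M+1$ convex sets, much like the one-clock regions of timed automata~\cite{AD}.

\section{Finite Model Property}

Here we show that consistent formulas have suitable frames. As in~\cite{HS}, we filter the canonical model through formulas prefixed by words of bounded weight. The argument for connectedness is Shehtman's~\cite{Sh}.

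Suppose $\phi_0$ belongs to a maximal $\CM_\Lambda$-consistent set $\Gamma_0$. Let $X_c$ be the set of maximal consistent sets containing the same formulas $\exists\chi$ as $\Gamma_0$. Write $\Gamma\mathrel{R_o}\Delta$ if $\D_o\chi\in\Gamma$ for all $\chi\in\Delta$. In this section, words use only $\cc$ and the letters of $\phi_0$.

\begin{definition}
The \emph{constraints} for $\psi\in\Psi$ are the pair $\langle\psi,D\rangle$ and the pairs $\langle\neg\D_o\psi,U_o\rangle$, where $o$ is a distance letter and $\D_o\psi\in\Sigma$. For $\Gamma\in X_c$, let $g(\Gamma)$ consist of $\Gamma\cap\Sigma$ and the sets
\[
B_\psi(\Gamma):=\E_M\cap\bigcap\{uJ:\langle\theta,J\rangle\text{ is a constraint for }\psi\text{ and }\D_u\theta\in\Gamma\}.
\]
\end{definition}

\begin{lemma}\label{L:canon}
Each $g(\Gamma)$ is a node, and it depends only on the intersection of $\Gamma$ with a fixed finite set of formulas. If $o$ is $\cc$ or a letter of $\phi_0$, and $\Gamma\mathrel{R_o}\Delta$, then $g(\Gamma)\to_og(\Delta)$.
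\end{lemma}
\begin{proof}
If $|u|>M$, then $uJ\supseteq\E_M$. Replacing $\cc\cc$ by $\cc$ in $u$ changes neither $uJ$ nor, up to provable equivalence, $\D_u\theta$. Only finitely many words have weight at most $M$ and no factor $\cc\cc$. This gives the finite set of formulas.

It follows that $B_\psi(\Gamma)=J\cap J'$, where $J$ is the smallest down-set and $J'$ the smallest up-set in the defining intersection. Here $J$ is either $\{z:z\le M\}$ or some $uD$ with $\D_u\psi\in\Gamma$. Likewise, $J'$ is either $\{z:z\ge0\}$ or some $wU_o$ with $\D_w\neg\D_o\psi\in\Gamma$. In all cases $0\in J$ and $M\in J'$, so $J\cap J'\ne\varnothing$ if either set is of the first kind. If both are of the second kind, then $J\cap J'\neq\varnothing$ by Lemma~\ref{L:intervals}(1) and (Tri). Conditions (N1) and (N2) are clear, and the empty word gives (N3) and (N4).

Now let $\Gamma\mathrel{R_o}\Delta$, and write $B_\psi(\Delta)=J\cap J'$ as above. If $J=uD$ with $\D_u\psi\in\Delta$, then $\D_{ou}\psi\in\Gamma$, so $B_\psi(\Gamma)\subseteq oJ$. If $J=\{z:z\le M\}$, then $B_\psi(\Gamma)\subseteq J\subseteq oJ$. In the same way $B_\psi(\Gamma)\subseteq oJ'$. By Lemma~\ref{L:intervals}(2), $B_\psi(\Gamma)\subseteq oB_\psi(\Delta)$.
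\end{proof}

\begin{proposition}\label{P:fmp}
Every $\CM_\Lambda$-consistent formula $\phi_0$ has a suitable frame. If its parameters are integers, all the sets $B_\psi(t)$ can be taken to be unions of consecutive cells.
\end{proposition}
\begin{proof}
Put $W:=g[X_c]$. By Lemma~\ref{L:canon} and the $\mathbf{S4}$ axioms, $W$ is finite and $\Gamma\mathrel{R_\cc}\Delta$ implies $g(\Gamma)\R g(\Delta)$. Conditions (F1)--(F3) now follow from the existence lemma for canonical models. The witnesses lie in $X_c$ by the axioms for $\exists$.

Suppose $W$ is partitioned into nonempty sets $W_1$ and $W_2$. By Lemma~\ref{L:canon}, there is a formula $\chi$ with $\chi\in\Gamma$ iff $g(\Gamma)\in W_1$, for all $\Gamma\in X_c$. By (Con), some $\Gamma\in X_c$ contains $\D\chi\wedge\D\neg\chi$. Then $g(\Gamma)$ has $R$-successors in both parts. Hence $W$ is connected. The last claim follows from the table in Lemma~\ref{L:intervals}.
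\end{proof}

\section{Tree Unraveling}\label{S:tree}

We now turn a suitable frame into a path-connected metric model. Following~\cite{GF}, we first isolate conditions under which a labelling preserves truth, then build paths that satisfy them, and finally glue the paths together.

Fix a finite connected set $W$ of nodes. A \emph{state} is a pair $\langle t,z\rangle$ with $t\in W$ and $z\in\prod_{\psi\in\Psi}B_\psi(t)$. A \emph{labelled space} is a metric space with a state $\langle t(x),z(x)\rangle$ assigned to each point $x$. We write $v_\psi(x):=z_\psi(x)^\circ$.

\begin{definition}
A labelled space $T$ is \emph{good} if:
\begin{itemize}
\item[(G1)] $z_\psi(x)$ and $z_\psi(y)$ are $d(x,y)$-close, for all $x,y\in T$ and $\psi\in\Psi$;
\item[(G2)] each $x\in T$ has a neighborhood all of whose points $y$ satisfy $t(x)\R t(y)$.
\end{itemize}
Put $[\chi]:=\{x\in T:\chi\in H(t(x))\}$. The space is \emph{saturated} if, for each formula $\exists\chi$ or $\D_o\chi$ in $\Sigma$ (including $o=\cc$), the set $[\exists\chi]$ or $[\D_o\chi]$ is contained in the result of applying the corresponding operator of $T$ to $[\chi]$.
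\end{definition}

\begin{lemma}\label{L:truth}
Let $T$ be good and saturated, and put $\val p:=[p]$ for variables $p$. Then $\val\chi=[\chi]$ for all $\chi\in\Sigma$.
\end{lemma}
\begin{proof}
We use induction on $\chi$. The Boolean cases follow from (N1). In the modal cases, saturation gives one inclusion, and we prove the other.

If $[\chi]\ne\varnothing$, then by (N2) some node of $W$ contains $\exists\chi$. As $W$ is connected, all its nodes do. If $x\in\cl[\chi]$, then (G2) gives $y\in[\chi]$ with $t(x)\R t(y)$, and so $\D\chi\in H(t(x))$ by (N2).

Finally, let $\chi\in\Psi$ and $y\in[\chi]$. By (N3) and (G1), $z_\chi(x)\le d(x,y)$. Thus $d(x,y)<a$ implies $z_\chi(x)\notin U_{<a}$, and $d(x,y)\le a$ implies $z_\chi(x)\notin U_{\le a}$. Now apply (N4).
\end{proof}

Let $0=\tau_0<\dots<\tau_m=\ell$, with $m\ge1$, be \emph{breakpoints} labelled by states whose consecutive nodes are $R$-comparable. We extend the labelling to $[0,\ell]$. On $(\tau_j,\tau_{j+1})$, use the node $r:=t(\tau_{j+1})$ if $t(\tau_j)\R t(\tau_{j+1})$, and $r:=t(\tau_j)$ otherwise. Choose values in $B_\psi(r)$ so that $v_\psi$ is affine on $[\tau_j,\tau_{j+1}]$. This is possible because one of $v_\psi(\tau_j)$, $v_\psi(\tau_{j+1})$ lies in the interval $C_\psi(r)$ and the other lies in its closure.

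We call the result a \emph{zigzag path} (cf.\ the up-down paths of~\cite{BBCFG}). It satisfies (G2), since $r$ is $R$-above the nodes at both ends of its interval. By~\eqref{E:close}, it satisfies (G1) for $\psi$ whenever all slopes of $v_\psi$ have absolute value less than $1$.

Let $\delta$ be half of the minimum of $1$ and the parameters of $\phi_0$. A \emph{piece} at a state $\sigma$ is a good labelled arc, with a base point $b$ labelled $\sigma$, such that $d(b,x)<\delta$ implies $t(b)\R t(x)$. A good zigzag path with $\tau_1\ge\delta$ is a piece with base point $0$.

\begin{lemma}\label{L:glue}
Suppose a set $\mathcal Z(\sigma)$ of pieces at $\sigma$ is given for each state $\sigma$, and let $\sigma_0$ be a state. There is a good path-connected space $T$, with a point labelled $\sigma_0$, in which every point labelled $\sigma$ is the base point of an isometric labelled copy of each piece in $\mathcal Z(\sigma)$.
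\end{lemma}
\begin{proof}
Let $T_0$ be a point labelled $\sigma_0$. Obtain $T_{m+1}$ by gluing to each point of $T_m$ a copy of each piece given for its state. Put $T:=\bigcup_mT_m$. This space is path-connected. Gluing preserves (G1) because closeness is additive.

Let $\rho_m:T\to T_m$ collapse the pieces added after stage $m$ to their base points. It satisfies~\eqref{E:gate} with $T'=T_m$. If $d(\rho_mx,x)<\delta$, then $x$ is reached from $\rho_mx$ in finitely many steps, each going from the base of a piece to a point of that piece at distance less than $\delta$. Hence $t(\rho_mx)\R t(x)$.

Suppose $T_m$ satisfies (G2) at $p$. For $x\in T$ close enough to $p$, equation~\eqref{E:gate} gives $t(p)\R t(\rho_mx)\R t(x)$. So $T$, and in particular $T_{m+1}$, satisfies (G2) at $p$. Each point of $T_{m+1}\setminus T_m$ has a neighborhood in $T_{m+1}$ that lies inside its own piece. By induction, all $T_m$ satisfy (G2), and therefore so does $T$.
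\end{proof}

\begin{proposition}\label{P:realize}
If $\phi_0$ has a suitable frame, then it is satisfiable in a path-connected metric space.
\end{proposition}
\begin{proof}
Let $W$ be the frame. For any states $\sigma=\langle t,z\rangle$ and $\sigma'=\langle s,z'\rangle$, use the connectedness of $W$ to choose a zigzag path $[0,N]$ from $\sigma$ to $\sigma'$ whose consecutive breakpoints are $M+1$ apart. If $t\R s$, use only two breakpoints. All slopes have absolute value at most $M/(M+1)$, so this path is a piece. Put it in $\mathcal Z(\sigma)$.

Suppose in addition that $\delta\le\ell\le M$ and that $z_\psi,z'_\psi$ are $\ell$-close for all $\psi$. Bend the path into an arc of a circle of circumference $N+\ell$; that is, give it the metric
\[
d(\tau,\tau'):=\min\{|\tau-\tau'|,\ N+\ell-|\tau-\tau'|\}.
\]
Its topology is unchanged, and its ends are now at distance $\ell$. For $\tau<\tau'$, the values at $\tau$ and $\tau'$ are $(\tau'-\tau)$-close. By additivity they are also $(\tau+\ell+N-\tau')$-close. So (G1) still holds. As $\ell\ge\delta$, the inequality $d(0,\tau)<\delta$ implies $\tau<\delta$. Thus the bent path is a piece. Put all these pieces in $\mathcal Z(\sigma)$ as well.

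Let $T$ be given by Lemma~\ref{L:glue}. Every node of $W$ occurs in $T$, so $[\phi_0]\ne\varnothing$. By Lemma~\ref{L:truth}, it remains to check saturation at a point $x$ labelled $\langle t,z\rangle$. The case of $\exists\chi$ follows from (F1). For $\D\chi\in H(t)$, take $s$ from (F2). Some piece based at $x$ has node $s$ everywhere except at $x$, so $x\in\cl[\chi]$.

For $\D_o\chi\in H(t)$ with $o$ a distance letter, take $s$ from (F3). If $o$ is ${\le}a$, there is a state $\langle s,z'\rangle$ whose values are $a$-close to those of $z$; put $\ell:=a$. If $o$ is ${<}a$, there is a state $\langle s,z'\rangle$ with $|z_\psi^\circ-z_\psi'^\circ|<a$ for all $\psi$; take $\ell\in[\delta,a)$ exceeding all these differences. In both cases a bent path based at $x$ ends at a point of $[\chi]$ at distance $\ell$ from $x$.
\end{proof}

We have reached the first main result.

\begin{theorem}\label{T:conn}
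Let $\Lambda$ be any signature. These conditions on a formula $\phi$ over $\Lambda$ are equivalent:
\begin{itemize}
\item[(1)] $\phi$ holds in all connected metric spaces;
\item[(2)] $\phi$ holds in all path-connected metric spaces;
\item[(3)] $\neg\phi$ has no suitable frame;
\item[(4)] $\CM_\Lambda\vdash\phi$.
\end{itemize}
For the signatures of Proposition~\ref{P:usual}, (Tri) may be replaced by (M1)--(M4).
\end{theorem}
\begin{proof}
Clearly (1) implies (2). Propositions~\ref{P:realize}, \ref{P:fmp}, and~\ref{P:sound} give the implications from (2) to (3), from (3) to (4), and from (4) to (1), respectively.
\end{proof}

\section{Geodesic Spaces}\label{S:geo}

In a geodesic space, a nearby witness must be reached by a short path, so bending a long path is no longer enough. In this section we use triples as in~\cite{GF} to describe the paths of length at most $1$.

Multiplying all parameters by a positive rational preserves derivability in $\GM$ and corresponds to rescaling the metric. So we assume that $\phi_0$ has integer parameters; then $\delta=\frac12$. A \emph{cell node} is a node all of whose sets $B_\psi(t)$ are cells. For such a node, each $C_\psi(t)$ is $\{k\}$ or $(k,k+1)$ for an integer $k$.

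\begin{definition}
A \emph{triple} $\langle t,S,s\rangle$ consists of cell nodes $t,s$ and a connected set $S$ of cell nodes that contains an $R$-successor of $t$ and an $R$-successor of $s$. For this triple, $\psi\in\Psi$ is:
\begin{itemize}
\item \emph{slack} if some integer $k_\psi$ lies in $\cl C_\psi(r)$ for all $r\in S\cup\{t,s\}$;
\item \emph{tight} if, for some $k$, we have $C_\psi(r)=(k,k+1)$ for all $r\in S$, the sets $C_\psi(t)$ and $C_\psi(s)$ are $\{k\}$ and $\{k+1\}$ in some order, and the unique elements of $B_\psi(t)$ and $B_\psi(s)$ are $1$-close.
\end{itemize}
The triple is \emph{short} if every $\psi$ is slack or tight, and \emph{strictly short} if every $\psi$ is slack.

A \emph{geodesic frame} is a connected set $W$ of cell nodes such that each $t\in W$ satisfies (F1), (F2), and:
\begin{itemize}
\item[(F3$'$)] if $\D_{\le k}\chi\in H(t)$, there are $t=t_0,\dots,t_k\in W$ with $\chi\in H(t_k)$, and short triples $\langle t_j,S_j,t_{j+1}\rangle$ with $S_j\subseteq W$ for $j<k$. If $\D_{<k}\chi\in H(t)$, the same holds with strictly short triples.
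\end{itemize}
As before, it is a frame for $\phi_0$ if $\phi_0\in H(t)$ for some $t\in W$.
\end{definition}

\begin{proposition}\label{P:geoframe}
If $\phi_0$ is $\GM$-consistent, then it has a geodesic frame.
\end{proposition}
\begin{proof}
For $\psi\in\Psi$, the following $3M+1$ formulas define an increasing chain of sets in every metric model, where $\D_{\le0}\psi$ means $\psi$:
\[
\D_{\le0}\psi,\ \ \D\D_{\le0}\psi,\ \ \D_{<1}\psi,\ \ \D_{\le1}\psi,\ \ \D\D_{\le1}\psi,\ \ \D_{<2}\psi,\ \ \dots,\ \ \D_{<M}\psi,\ \ \top.
\]
Match them in order with the cells. For a point $x$, let $g(x)$ consist of the formulas of $\Sigma$ true at $x$ and, for each $\psi$, the cell matched with the first formula true at $x$. This is a cell node. There are formulas $\chi_s$ and $L_{\psi,k}$, for cell nodes $s$ and integers $0\le k\le M$, that express $g(x)=s$ and $C_\psi(g(x))=\{k\}$ in all metric models. We make two observations.
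\begin{itemize}
\item[(i)] If $d(x,y)<1$ and $C_\psi(g(y))=\{k\}$, then $k\in\cl C_\psi(g(x))$. Indeed, the function $f(x):=\min\{M,\dist(x,\val\psi)\}$ is $1$-Lipschitz, and always $f(x)\in\cl C_\psi(g(x))$. So $\cl C_\psi(g(x))$ meets $(k-1,k+1)$. Having integer ends, it contains $k$.
\item[(ii)] Each $x$ has a neighborhood whose points $y$ satisfy $g(x)\R g(y)$. This follows from (i) and the openness of the sets $\val{\D_{<k+1}\psi\wedge\neg\D\D_{\le k}\psi}$ and $\val{\neg\D\chi}$.
\end{itemize}

Let $\Theta$ be the finite set consisting of the following formulas:
\begin{itemize}
\item the instances of (Spl) with $a=1$, an integer $b<M$, and a formula of $\Psi$ for $p$;
\item the instances of (Geo) with $a=1$ in which the $p_j$ are replaced by a fixed list of all $L_{\psi,k}$, the variable $q$ by some $\chi_s$, and each $q_I$ by the disjunction of a set of formulas $\chi_r$.
\end{itemize}
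Since $\GM\vdash\forall\bigwedge\Theta$, the formula $\phi_0\wedge\forall\bigwedge\Theta$ is $\CM_\Lambda$-consistent. By Theorem~\ref{T:conn} it has a connected metric model $X$. Put $W:=g[X]$. Condition (F1) is clear. By (ii), (F2) holds and the preimages of the components of $W$ are open, so $W$ is connected.

By the instances of (Spl), a point satisfying a formula $\D_{\le k}\psi\in\Sigma$ is joined to $\val\psi$ by $k$ steps of length at most $1$. For $\D_{<k}\psi$, the steps have length less than $1$. So (F3$'$) reduces to the following claim: if $d(x,y)\le1$, $t=g(x)$, and $s=g(y)$, then there is a short triple $\langle t,S,s\rangle$ with $S\subseteq W$, which is strictly short if $d(x,y)<1$.

Consider (Geo) with $a=1$, the list of all $L_{\psi,k}$, and $q:=\chi_s$. Put $W_I:=g[\val{O_I}]$. If $\val{\chi_s\wedge N_I}=\varnothing$, let $V_I:=\varnothing$. Otherwise, let $V_I$ be the union of the components of $W_I$ that contain an $R$-successor of $s$. Put $q_I:=\bigvee_{r\in V_I}\chi_r$. As $\val{O_I}$ is open, (ii) shows that both conjuncts of $K_I$ hold everywhere. Hence $x$ satisfies $N_I\wedge\D(O_I\wedge q_I)$ for some $I$. By (ii), $t$ has an $R$-successor in $V_I$. Let $S$ be its component in $W_I$. Then $\langle t,S,s\rangle$ is a triple, and every node in $S\cup\{t,s\}$ is the image of a point of $\val{N_I}$.

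Fix $\psi\in\Psi$. If $I$ contains the index of some $L_{\psi,k}$, then $\psi$ is slack by (i). Otherwise $\val{O_I}$ avoids all $\val{L_{\psi,k}}$, so $C_\psi(r)$ is an open interval for every $r\in S$. Since $S$ is connected, it is the same interval $(k,k+1)$ for all $r\in S$. Both $C_\psi(t)$ and $C_\psi(s)$ lie in $[k,k+1]$. Thus $\psi$ is slack unless they are $\{k\}$ and $\{k+1\}$ in some order. By (i), that cannot happen if $d(x,y)<1$. If it does happen, then $\psi$ is tight unless the two values are $k$ and $(k+1)^+$. These values are impossible: if one of $x,y$ satisfies $\D_{\le k}\psi$, the other satisfies $\D_{\le k+1}\psi$.
\end{proof}

A triple does not mention particular values in the cells. The next lemma shows that it can be matched by a short path from \emph{every} initial value.

\begin{lemma}\label{L:match}
For each short triple $\langle t,S,s\rangle$ and each state $\langle t,z\rangle$, there is a good zigzag path $[0,\ell]$, with $\frac12\le\tau_1<\ell\le1$, that starts at $\langle t,z\rangle$ and ends at the node $s$. Moreover:
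\begin{itemize}
\item if the triple is strictly short, then $\ell<1$;
\item if $S=\{s\}$, then the path has node $s$ on $(0,\ell]$;
\item for each $\psi$, either all slopes of $v_\psi$ have absolute value less than $1$, or $v_\psi$ starts at an integer and has constant slope $\pm1$.
\end{itemize}
\end{lemma}
\begin{proof}
Choose $r_1,\dots,r_m\in S$, with consecutive terms comparable, such that $t\R r_1$ and $s\R r_m$. For slack $\psi$ we have $|z_\psi^\circ-k_\psi|<1$. Choose $\tau_1\in[\frac12,1)$ exceeding all these numbers. Take $\ell\in(\tau_1,1)$ if the triple is strictly short, and $\ell:=1$ otherwise. Choose breakpoints $\tau_1<\dots<\tau_{m+1}=\ell$ and give them the nodes $r_1,\dots,r_m,s$.

For slack $\psi$, choose values at these breakpoints with real parts within $\eta$ of $k_\psi$. In absolute value, the first slope is at most $(|z_\psi^\circ-k_\psi|+\eta)/\tau_1$, and the others are at most $2\eta/(\tau_{j+1}-\tau_j)$. For small $\eta>0$ all of them are below $1$.

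For tight $\psi$ we have $\ell=1$, and all interior points have nodes in $S$. Let $e<e'$ be the two end values. Give the value $e+\tau$ to the interior point at distance $\tau$ from the end with value $e$. Then $v_\psi$ is affine, and (G1) holds for $\psi$ because $e'\le e+1$.
\end{proof}

Gluing these paths by Lemma~\ref{L:glue} already yields a real tree. To reach Banach spaces we need a complete one, so we also label the limits of infinite branches.

\begin{proposition}\label{P:tree}
If $\phi_0$ has a geodesic frame, then it is satisfiable in a complete real tree of cardinality $\mathfrak c$.
\end{proposition}
\begin{proof}
Let $W$ be the frame. For a state $\sigma=\langle t,z\rangle$, let $\mathcal Z(\sigma)$ contain one path from Lemma~\ref{L:match} for each short triple $\langle t,S,s\rangle$ in $W$.

Put $\mu_\psi(x):=\dist(v_\psi(x),\mathbb Z)$. In a labelled space, write $x\lhd y$ if either $d(x,y)\ge\frac12$, or
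\[
t(x)\R t(y)\quad\text{and}\quad\mu_\psi(y)\ge(1-2d(x,y))\,\mu_\psi(x)\ \text{ for all }\psi.
\]
In each of our pieces, $0\lhd y$ for all $y$. Indeed, on $[0,\tau_1]$ the function $v_\psi$ is affine with values in one interval $[k,k+1]$, so $\mu_\psi$ is concave and nonnegative there, and $\tau_1\ge\frac12$. Also, if $x\lhd y\lhd y'$ and $d(x,y')=d(x,y)+d(y,y')$, then $x\lhd y'$.

We build an increasing chain of good complete real trees $T_\beta$, for $\beta<\omega_1$, such that
\begin{equation}\label{E:inv}
\rho_\alpha x\lhd x\qquad\text{for all }\alpha\le\beta\text{ and }x\in T_\beta.
\end{equation}
Here $\rho_\alpha x$ is the point of $T_\alpha$ nearest to $x$. As in Lemma~\ref{L:glue}, \eqref{E:gate} and~\eqref{E:inv} ensure that (G2) persists at old points, so we check it only at new ones. Let $T_0$ be a single labelled point.

\medskip\noindent\textbf{Successor stages.} Glue to each point of $T_\beta$ the pieces given for its state. Conditions (G1) and (G2) hold as in Lemma~\ref{L:glue}, and~\eqref{E:inv} follows from the two properties of $\lhd$. The new tree is complete. Indeed, a Cauchy sequence has a subsequence in $T_\beta$, in a single piece, or in pairwise distinct pieces, and in the last case its distance to $T_\beta$ tends to $0$.

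\medskip\noindent\textbf{Limit stages.} Let $T_\beta$ be the completion of $\bigcup_{\alpha<\beta}T_\alpha$. Extend the $1$-Lipschitz functions $v_\psi$ by continuity. Let $e$ be a new point and put $e_\alpha:=\rho_\alpha e$. The points $e_\alpha$ advance along an arc and converge to $e$. By~\eqref{E:inv}, $e_\alpha\lhd e_{\alpha'}$ for $\alpha\le\alpha'<\beta$. As $W$ is finite, there is $\alpha_0$ with $d(e_{\alpha_0},e)<\frac12$ such that the nodes $t(e_\alpha)$, for $\alpha\ge\alpha_0$, are all $R$-related in both directions. They therefore have the same intervals $C_\psi$.

Each $v_\psi(e)$ lies in this common $C_\psi$. This is clear if $C_\psi$ is a point. Otherwise it follows from
\[
\mu_\psi(e)\ge(1-2d(e_{\alpha_0},e))\,\mu_\psi(e_{\alpha_0})>0.
\]
So we can label $e$ with the node $t(e_{\alpha_0})$ and with values whose real parts are the $v_\psi(e)$. Passing to the limit in $e_\alpha\lhd e_{\alpha'}$ gives~\eqref{E:inv} for $e$.

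All $x$ near $e$ satisfy $\rho_{\alpha_0}x=e_{\alpha_0}$ and $d(e_{\alpha_0},x)<\frac12$. Thus~\eqref{E:inv} gives (G2) at $e$.

For (G1), let $p\in T_\beta\setminus\{e\}$. Take $\alpha\ge\alpha_0$ with $\rho_\alpha p\ne e_\alpha$, so that $e_\alpha$ lies on the arc from $p$ to $e$. Let $\gamma>\alpha$ be least with $e_\gamma\ne e_\alpha$. Then $\gamma$ is a successor, since at a limit $\gamma$ the point $e_\gamma$ is the limit of the earlier ones. Hence the arc from $e_\alpha$ to $e_\gamma$ is a nontrivial initial segment of a piece. Its ends have the same $C_\psi$, which rules out the case of slope $\pm1$ in Lemma~\ref{L:match}. So $|v_\psi(e_\alpha)-v_\psi(e_\gamma)|<d(e_\alpha,e_\gamma)$. This segment lies on the arc from $p$ to $e$, whence $|v_\psi(p)-v_\psi(e)|<d(p,e)$. Now apply~\eqref{E:close}.

\medskip\noindent\textbf{The model.} Put $T:=\bigcup_{\beta<\omega_1}T_\beta$. This is a good real tree of cardinality $\mathfrak c$. It is complete, since every sequence lies in some $T_\beta$. Every point of $T$ is the base of all the pieces given for its state.

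If $t\R s$, then $\langle t,\{s\},s\rangle$ and $\langle s,\{s\},t\rangle$ are strictly short. As $W$ is connected, all its nodes occur in $T$, and (F1) gives saturation for $\exists$. The path matching $\langle t,\{s\},s\rangle$ has node $s$ except at its base, so (F2) gives saturation for $\D$. For the distance letters, follow in succession $k$ pieces matching the triples from (F3$'$). Lemma~\ref{L:truth} completes the proof.
\end{proof}

Quotient maps from $\ell_1$ onto trees and other geodesic spaces go back to Johnson, Lindenstrauss, Preiss, and Schechtman~\cite{JLPS}. We need a version that lifts distances exactly, and include a proof.

\begin{lemma}\label{L:l1}
Every formula satisfiable in a complete real tree $T$ of cardinality $\mathfrak c$ is satisfiable in $\ell_1(\mathfrak c)$.
\end{lemma}
\begin{proof}
For $p,q\in T$ and $\tau\ge0$, let $\Phi^q_\tau(p)$ be the point reached by moving from $p$ towards $q$ for the distance $\min\{\tau,d(p,q)\}$. Then
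\begin{equation}\label{E:flow}
d(\Phi^q_\tau(p),\Phi^q_{\tau'}(p'))\le d(p,p')+|\tau-\tau'|.
\end{equation}
It suffices to check this for $\tau=\tau'$. Let $m$ be the point common to the three arcs joining $p,p',q$, and assume $d(p,m)\le d(p',m)$. If $\tau\le d(p,m)$, the left side equals $d(p,p')-2\tau$. Otherwise both points lie on the arc from $p'$ to $q$, at distance at most $d(p',m)-d(p,m)$ from each other.

Index the coordinates of $\ell_1(\mathfrak c)$ by $\omega_1\times T$, ordered linearly so that $\langle\alpha,q\rangle<\langle\alpha',q'\rangle$ whenever $\alpha<\alpha'$. Fix $p_0\in T$. For a finitely supported vector $x$, define $F(x)$ by starting at $p_0$ and applying $\Phi^q_{|x(\alpha,q)|}$ for each $\langle\alpha,q\rangle$ in the support, in increasing order. Since $\Phi^q_0$ is the identity, \eqref{E:flow} shows that $F$ is $1$-Lipschitz. As $T$ is complete, $F$ extends to a $1$-Lipschitz map $\ell_1(\mathfrak c)\to T$.

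Let $x\in\ell_1(\mathfrak c)$ and $q\in T$. The support of $x$ is countable, so some $\alpha<\omega_1$ exceeds all its first coordinates. Put $\tau:=d(F(x),q)$, and obtain $x'$ from $x$ by setting the coordinate $\langle\alpha,q\rangle$ to $\tau$. Approximating $x$ by its finite truncations gives $F(x')=\Phi^q_\tau(F(x))=q$, while $\|x-x'\|=\tau$.

Thus $F$ maps each open or closed ball onto the ball of the same kind and radius about the image of its center. It follows that $F^{-1}$ commutes with all operators of the language, so a satisfying valuation can be pulled back along $F$.
\end{proof}

\begin{theorem}\label{T:geo}
These conditions on a formula $\phi$ with rational parameters are equivalent:
\begin{itemize}
\item[(1)] $\phi$ holds in all geodesic spaces;
\item[(2)] $\phi$ holds in all real trees;
\item[(3)] $\phi$ holds in all Banach spaces;
\item[(4)] $\phi$ holds in $\ell_1(\mathfrak c)$;
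\item[(5)] $\GM\vdash\phi$.
\end{itemize}
\end{theorem}
\begin{proof}
By Proposition~\ref{P:sound}, (5) implies the other conditions. All five conditions are invariant under rescaling, so we may assume that the parameters are integers. If (5) fails, apply Propositions~\ref{P:geoframe} and~\ref{P:tree} and Lemma~\ref{L:l1} to $\neg\phi$. They refute $\phi$ in a real tree and in $\ell_1(\mathfrak c)$.
\end{proof}

\section{Complexity}\label{S:exp}

Both kinds of frames can be found by eliminating nodes, in the manner of Pratt~\cite{Pr}.

\begin{theorem}\label{T:exp}
For formulas with rational parameters written in binary, satisfiability in connected metric spaces and satisfiability in geodesic spaces are both \textsc{ExpTime}-complete.
\end{theorem}
\begin{proof}
Multiply the parameters of $\phi_0$ by the product of their denominators. Then $M$ has polynomially many bits. By Propositions~\ref{P:sound}, \ref{P:fmp}, and~\ref{P:realize}, $\phi_0$ has a connected model iff it has a suitable frame whose sets $B_\psi(t)$ are unions of consecutive cells. By Propositions~\ref{P:sound}, \ref{P:geoframe}, and~\ref{P:tree}, it has a geodesic model iff it has a geodesic frame. In either case there are at most $2^{|\Sigma|}(3M+1)^{2|\Sigma|}$ eligible nodes.

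Start with all eligible nodes. Repeatedly delete a node $t$ at which one of the three frame conditions fails, taking for $W$ the current component of $t$. A frame contained in the current set lies in one component, and the conditions are monotone in $W$. So none of its nodes is ever deleted. When the process stops, every component is a frame. Accept iff $\phi_0\in H(t)$ for some remaining $t$.

Conditions (F1)--(F3) are tested directly. For (F3$'$), choose for each $\psi$ either an integer $k_\psi$ witnessing slackness or an interval $(k,k+1)$ witnessing tightness. There are $(2M+1)^{|\Psi|}$ choices. Each choice determines which nodes of $W$ may belong to $S$, and it suffices to try the components of that set as $S$. This yields all pairs joined by a short, or a strictly short, triple. We then compose these relations fewer than $M$ times. The whole procedure takes exponential time.

For the lower bound, we use the \textsc{ExpTime}-hardness of satisfiability in arbitrary metric spaces~\cite{WZ}. Take a fresh variable $p$, and obtain $\phi^p$ from $\phi$ by recursively replacing $\D_o\chi$ with $\D_o(p\wedge\chi)$ and $\exists\chi$ with $\exists(p\wedge\chi)$. At points of $\val p$, the formula $\phi^p$ says that $\phi$ holds in the subspace $\val p$. Every metric space embeds isometrically in a Banach space, by the Kuratowski embedding. Hence $\phi$ is satisfiable iff $p\wedge\phi^p$ has a connected model, iff it has a geodesic model.
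\end{proof}

\section{Final Remarks}

For connected spaces we allowed arbitrary real parameters, but the treatment of geodesic spaces relies on a common unit of length. We do not know whether the logic of geodesic spaces with the parameters $1$ and $\sqrt2$ is decidable. Compact connected spaces are also left open. They validate $\D\D_{\le1}p\to\D_{\le1}\D p$, which fails in the real tree formed by segments of lengths $1+\frac1n$ with a common end, when $p$ holds at the other ends. A further question is whether our logics remain decidable when the path-reachability modality of~\cite{BBCFG,GF} is added.

\end{document}
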